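# Deciding a Silent Modality for Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study decision problems for lambda calculi with guarded recursive types whose delay modality leaves no trace in programs. We prove that type checking in Nakano's system λA is PSPACE-complete and that typability is decidable. Nakano left the decidability of both problems open. Our results extend to a calculus with pairs and numerals into which Severi's calculus embeds. This calculus is normalising and closed under βη-reduction, which answers a question of Severi. For her original calculus, we improve the bound for typability from NP to polynomial time.

## 1. Introduction

Nakano's modality $\bullet$ ensures the productivity of recursive programs by recording in their types when data become available [8]. If the modality has no counterpart in the syntax of programs, the type checker must find out where the delays go. Severi [14] showed that this is possible for a calculus $\lambda^\bullet_\to$ without subtyping. Her inference algorithm is exponential, and she places typability in NP.

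The absence of subtyping has a cost. As she observes, $\lambda^\bullet_\to$ derives
$$y:\bullet(X\to Y)\vdash \lambda x.\,y\,x : X\to\bullet Y$$
but does not give this type to $y$. She asks for a system that is normalising, decidable and closed under βη-reduction [14, §8]. A natural candidate is Nakano's λA [9], which has the subtyping $A\preceq\bullet A$ and the equation $\bullet(A\to B)\simeq\bullet A\to\bullet B$. However, Nakano leaves open whether type checking and typability in λA are decidable.

We answer these questions by measuring the delay of an argument relative to that of the result. For example,
$$\bullet X\to\bullet^3Y\qquad\text{is written}\qquad\bullet^3(\bullet^{-2}X\Rightarrow Y).$$
In this notation Nakano's subtyping compares delays position by position, and raising a delay never destroys guardedness. We can therefore remove from a typing the parts that no constraint needs, and make the remaining delays as large as the constraints allow. The result has one of finitely many computable forms, and each form gives an integer linear program.

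### 1.1 Outline

Section 2 introduces the calculus $\lambda^\bullet_\le$ with relative delays. Section 3 proves subject reduction, normalisation and productivity. Section 4 relates the calculus to $\lambda^\bullet_\to$ and λA. Section 5 gives the decision procedures and Section 6 the lower bound. Section 7 returns to $\lambda^\bullet_\to$. Sections 8 and 9 discuss earlier work and remaining questions.

### 1.2 Contribution

We prove the following for both λA and $\lambda^\bullet_\le$.

1. *Type checking* is PSPACE-complete (Theorems 5.7 and 6.1).
2. *Typability*, the existence of a typing with a type other than the universal type $\top$, is in PSPACE (Theorem 5.7).
3. *Productive typability*, the existence of a typing in which the types of the expression and of its free variables contain no $\top$, is decidable (Theorem 5.8). The derivation itself may use $\top$.

In addition:

4. $\lambda^\bullet_\to$ embeds into $\lambda^\bullet_\le$, which is normalising and closed under βη-reduction (Lemma 4.1, Theorems 3.3 and 3.5).
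5. All four typability problems for $\lambda^\bullet_\to$ considered in [14] are in P (Theorem 7.1).

## 2. The Typed Lambda Calculus with Relative Delays

### 2.1 Syntax and Operational Semantics

Expressions and evaluation contexts are those of [14]:
$$e::=x\mid\kappa\mid\lambda x.e\mid e\,e\qquad\quad E::=[\,]\mid E\,e\mid\mathsf{fst}\,E\mid\mathsf{snd}\,E\mid\mathsf{succ}\,E$$
The constants $\kappa$ are $\mathsf{pair},\mathsf{fst},\mathsf{snd},\mathsf 0,\mathsf{succ}$, and $\langle e_1,e_2\rangle$ abbreviates $\mathsf{pair}\,e_1\,e_2$. The deterministic reduction $\longrightarrow$ is the closure under evaluation contexts of
$$(\lambda x.e)\,e'\longrightarrow e[e'/x]\qquad\mathsf{fst}\langle e_1,e_2\rangle\longrightarrow e_1\qquad\mathsf{snd}\langle e_1,e_2\rangle\longrightarrow e_2 .$$
Normal forms are taken with respect to this reduction. To compute the *head normal form* of an expression, normalise it and, if the result is an abstraction, continue with its body. If this process stops, it yields $\lambda\vec x.\,h\,e_1\dots e_n$ with $h$ a variable or constant. The *Böhm tree* is obtained by continuing with the $e_i$, writing $\bot$ wherever there is no head normal form.

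### 2.2 Types and Subtyping

Pseudo-types $t$ and *cores* $\sigma$ are given coinductively by
$$t::=\top\mid\bullet^n\sigma\quad(n\in\mathbb Z)\qquad\quad\sigma::=X\mid\mathsf{Nat}\mid t\Rightarrow\sigma\mid t\times t .$$
We call $n$ the *delay* of $\bullet^n\sigma$ and identify $\sigma$ with $\bullet^0\sigma$. Each component of a product must be $\top$ or have a non-negative delay.

The *symbol* of a core is its outermost constructor. The symbol $\Rightarrow$ has *directions* $d,r$, and $\times$ has directions $1,2$. The corresponding children are
$$(s\Rightarrow\tau).d=s,\qquad(s\Rightarrow\tau).r=\tau,\qquad(t_1\times t_2).i=t_i .$$
The *positions* of $\bullet^n\sigma$ are the empty word $\varepsilon$ and the words $cp$ where $p$ is a position of $\sigma.c$. There are no positions in $\top$. Each position thus carries a delay and a core. Its *time* is the sum of the delays at all its prefixes. It is *even* or *odd* according to its number of letters $d$.

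**Definition 2.1 (Types).** A pseudo-type is a *type* if it is

1. *regular*: it has finitely many distinct subtrees; and
2. *guarded*: for every $n$, only finitely many positions have time at most $n$.

A type is *total* if $\top$ is not among its subtrees. It is *pure* if it contains neither $\mathsf{Nat}$ nor $\times$.

We present regular pseudo-types by finite graphs with delays on the edges. Guardedness then says that every reachable simple cycle has a positive sum of delays. In particular, following $r$ from the core of a type leads, after some number $\ell$ of steps, to a symbol $f$ other than $\Rightarrow$. We call $(\ell,f)$ the *spine* of the core, and $\ell$ its length.

**Definition 2.2 (Subtyping).** The relation $\le$ is the largest one such that $s\le t$ implies either $t=\top$ or all of the following:

- $s=\bullet^m\sigma$ and $t=\bullet^n\tau$ with $m\le n$;
- $\sigma$ and $\tau$ have the same symbol;
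- for each direction $c$ of this symbol, $\sigma.c\le\tau.c$ if $c\ne d$, and $\tau.c\le\sigma.c$ if $c=d$.

By coinduction, $\le$ is a preorder. Comparable cores have the same spine. We define the shift by $k\in\mathbb Z$ and the ordinary arrow as operations on types:
$$\bullet^k\top=\top,\qquad\bullet^k(\bullet^n\sigma)=\bullet^{k+n}\sigma,\qquad s\to\top=\top,\qquad s\to\bullet^n\tau=\bullet^n(\bullet^{-n}s\Rightarrow\tau).$$

**Lemma 2.3 (Arrows).**

1. Shifts preserve $\le$. Moreover $t\le\bullet t$ and $\bullet^k(s\to t)=\bullet^ks\to\bullet^kt$.
2. Let $t'\neq\top$. Then $s\to t\le s'\to t'$ iff there is $k\ge0$ with $s'\le\bullet^ks$ and $\bullet^kt\le t'$.

*Proof.* Item 1 is immediate. In item 2 both sides imply $t\ne\top$, so write $t=\bullet^m\tau$ and $t'=\bullet^n\tau'$. The left side says that $m\le n$, $\tau\le\tau'$ and $s'\le\bullet^{n-m}s$. This gives the right side with $k=n-m$. Conversely, the right side gives $\tau\le\tau'$ and $0\le k\le n-m$, so $s'\le\bullet^ks\le\bullet^{n-m}s$. ∎

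### 2.3 Type System

The types of the constants are all shifts of
$$\mathsf{pair}:s\to t\to s\times t\qquad\mathsf{fst}:s\times t\to s\qquad\mathsf{snd}:s\times t\to t\qquad\mathsf 0:\mathsf{Nat}\qquad\mathsf{succ}:\mathsf{Nat}\to\mathsf{Nat}$$
whenever $s\times t$ is a type. We put $\Gamma(x)=\top$ if $x$ is not declared in $\Gamma$. The rules of $\lambda^\bullet_\le$ are
$$\frac{}{\Gamma\vdash x:\Gamma(x)}\qquad\frac{t\text{ is a type of }\kappa}{\Gamma\vdash\kappa:t}\qquad\frac{}{\Gamma\vdash e:\top}\qquad\frac{\Gamma\vdash e:s\quad s\le t}{\Gamma\vdash e:t}$$
$$\frac{\Gamma,x:s\vdash e:t}{\Gamma\vdash\lambda x.e:s\to t}\qquad\frac{\Gamma\vdash e_1:s\to t\quad\Gamma\vdash e_2:s}{\Gamma\vdash e_1e_2:t}$$
The *pure fragment* has no constants and uses only pure types.

For example, $\bullet(X\Rightarrow Y)\le\bullet(\bullet^{-1}X\Rightarrow Y)$, so the variable $y$ of the introduction has type $X\to\bullet Y$.

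## 3. Properties of the Calculus

### 3.1 Subject Reduction

Routine inductions show that a derivable judgement remains derivable when we

- shift all its types by the same integer;
- replace types in the context by subtypes;
- add or remove declarations of variables that are not free in the expression;
- substitute for a variable an expression of the same type.

**Lemma 3.1 (Inversion).**

1. $\Gamma\vdash x:t$ iff $\Gamma(x)\le t$.
2. $\Gamma\vdash\kappa:t$ iff $s\le t$ for some type $s$ of $\kappa$.
3. $\Gamma\vdash\lambda x.e:t$ iff $\Gamma,x:s\vdash e:s'$ and $s\to s'\le t$ for some $s,s'$.
4. $\Gamma\vdash e_1e_2:t$ iff $\Gamma\vdash e_1:s\to t$ and $\Gamma\vdash e_2:s$ for some $s$.

*Proof.* From right to left, apply the rules. From left to right, use induction on the derivation. Each right side holds for $t=\top$ and is preserved when $t$ grows, by Lemma 2.3 in the case of item 4. ∎

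**Lemma 3.2.** Let $t\ne\top$.

1. If $\Gamma\vdash\lambda x.e:s\to t$, then $\Gamma,x:s\vdash e:t$.
2. If $\Gamma\vdash\langle e_1,e_2\rangle:t$, then $t=\bullet^n(t_1\times t_2)$ with $\Gamma\vdash e_i:\bullet^nt_i$.
3. If $\Gamma\vdash\mathsf{fst}\,e:t$, then $\Gamma\vdash e:\bullet^n(t_1\times t_2)$ with $\bullet^nt_1\le t$. The same holds for $\mathsf{snd}$ and $t_2$.

*Proof.* We use Lemmas 3.1 and 2.3(2).

(1) We have $\Gamma,x:s_0\vdash e:t_0$ with $s\le\bullet^ks_0$, $\bullet^kt_0\le t$ and $k\ge0$. Shift this judgement by $k$, then replace $\bullet^k\Gamma$ by $\Gamma$ and $\bullet^ks_0$ by $s$.

(2) We have $\Gamma\vdash e_i:s_i'$ and $\bullet^m(s_1\to s_2\to s_1\times s_2)\le s_1'\to s_2'\to t$. Hence there are $m_1\le m_2$ with $s_i'\le\bullet^{m_i}s_i$ and $\bullet^{m_2}(s_1\times s_2)\le t$. So $t=\bullet^n(t_1\times t_2)$ with $m_2\le n$ and $s_i\le t_i$, which gives $s_i'\le\bullet^nt_i$.

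(3) We have $\Gamma\vdash e:s$ and $\bullet^m(t_1\times t_2\to t_1)\le s\to t$. Take $n=m+k$, with $k$ from Lemma 2.3(2). ∎

**Theorem 3.3 (Subject Reduction for βη).** If $\Gamma\vdash e:t$ and $e'$ results from contracting a β-redex, a projection redex or an η-redex anywhere in $e$, then $\Gamma\vdash e':t$.

*Proof.* By Lemma 3.1 we may assume that $e$ is the redex and that $t\ne\top$. The first two cases follow from Lemma 3.2 and substitution. Let $e=\lambda x.e'x$ with $x$ not free in $e'$. Inversion gives $s\to s'\le t$ and $\Gamma\vdash e':s''\to s'$ with $s\le s''$. We conclude because $s''\to s'\le s\to s'$. ∎

### 3.2 Normalisation and Productivity

We adapt the step-indexed interpretations of [8, 14], with shifts in the role of the index. Let $\mathbb H$ be the set of expressions that reduce to some $E[x]$. Let $\#t$ be the number of positions of $t$ with time at most $0$.

We define $[\![t]\!]$ by induction on $\#t$. It contains all expressions if $t=\top$ or if $t$ has positive delay. For $n\le0$ put
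$$\begin{aligned}
[\![\bullet^nX]\!]&=\mathbb H\\
[\![\bullet^n\mathsf{Nat}]\!]&=\mathbb H\cup\{e\mid e\longrightarrow^*\mathsf{succ}^j\,\mathsf 0\text{ for some }j\}\\
[\![\bullet^n(t_1\times t_2)]\!]&=\mathbb H\cup\{e\mid e\longrightarrow^*\langle e_1,e_2\rangle\text{ with }e_i\in[\![\bullet^nt_i]\!]\}\\
[\![\bullet^n(s\Rightarrow\tau)]\!]&=\{e\mid e\,e'\in[\![\bullet^m\tau]\!]\text{ whenever }n\le m\le0\text{ and }e'\in[\![\bullet^ms]\!]\}.
\end{aligned}$$
The measure decreases because the root is counted on the left, and increasing a shift cannot increase the measure.

By induction on $\#t$, the set $[\![t]\!]$ contains $\mathbb H$ and is closed under $\longrightarrow$-expansion. By induction on $\#s+\#t$, if $s\le t$ then $[\![s]\!]\subseteq[\![t]\!]$. The definition of $\to$ gives
$$e\in[\![s\to t]\!]\iff e\,e'\in[\![\bullet^jt]\!]\text{ for all }j\ge0\text{ and }e'\in[\![\bullet^js]\!].\tag{3.1}$$

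**Lemma 3.4 (Soundness).** Let $\Gamma\vdash e:t$ and $k\in\mathbb Z$. If a substitution $\rho$ satisfies $\rho(x)\in[\![\bullet^k\Gamma(x)]\!]$ for all $x$, then $e\rho\in[\![\bullet^kt]\!]$.

*Proof.* By induction on the derivation. Variables, $\top$ and subsumption are immediate, and application is (3.1) with $j=0$.

For an abstraction $\lambda x.e_0:s\to t$, let $j\ge0$ and $e'\in[\![\bullet^{k+j}s]\!]$. By monotonicity, $\rho[x\mapsto e']$ satisfies the hypothesis for $k+j$. The induction hypothesis and expansion give $(\lambda x.e_0)\rho\;e'\in[\![\bullet^{k+j}t]\!]$.

The constants are checked with (3.1), using monotonicity for the first argument of $\mathsf{pair}$. For a projection applied to a member of $[\![\bullet^n(t_1\times t_2)]\!]$ with $n>0$, note that $[\![\bullet^nt_i]\!]$ contains all expressions, since $t_i$ is $\top$ or has non-negative delay. ∎

**Theorem 3.5 (Normalisation).** If $\Gamma\vdash e:t$ and $t\ne\top$, then $e$ has a head normal form, and in particular a normal form.

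*Proof.* Let $t=\bullet^n\sigma$. Lemma 3.4, with $k=-n$ and the identity substitution, gives $e\in[\![\sigma]\!]$. Let $\ell$ be the length of the spine of $\sigma$. For fresh variables $x_i$, the expression $e\,x_1\dots x_\ell$ then has a normal form that is not an abstraction.

We show by induction on $\ell$ that this property implies the claim. The expression $e$ has a normal form, since $[\,]\,x_1\dots x_\ell$ is an evaluation context. If that normal form is not an abstraction, we are done. If it is $\lambda x_1.e'$, then $\ell\ge1$, and the induction hypothesis applies to $e'\,x_2\dots x_\ell$. ∎

**Theorem 3.6 (Productivity).** Let $\Gamma\vdash e:t$, where $t$ and the types of all free variables of $e$ are total. Then the Böhm tree of $e$ contains no $\bot$.

*Proof.* Call an expression *good* if it has such a typing. Reducts of good expressions are good by Theorem 3.3, and bodies of good abstractions are good by Lemma 3.2(1). By Theorem 3.5, it remains to show that the arguments of a good normal form $h\,e_1\dots e_n$ are good.

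By inversion and induction on expressions, a normal form with a type other than $\top$ is an abstraction, a constant, a numeral, $\mathsf{pair}\,e_1$, $\langle e_1,e_2\rangle$ or $E[x]$. Indeed, any other normal form would require cores with different symbols to be comparable. Numerals are good. Lemma 3.2(2) handles pairs, and it handles $\mathsf{pair}\,e_1$ after application to a fresh variable.

For $E[x]$ we prove by induction on $E$ that, if $\Gamma\vdash E[x]:t\ne\top$, then $E[x]$ has a total type below $t$ and all arguments in $E$ are good. The empty context is clear.

- For $E'[x]\,e'$, we have $e':s$, and $E'[x]$ has a total type $s_0\to t_0\le s\to t$. Lemma 2.3 gives $e':\bullet^ks_0$ and $E'[x]\,e':\bullet^kt_0\le t$.
- For $\mathsf{fst}\,E'[x]$, take $n,t_1,t_2$ from Lemma 3.2(3). Then $E'[x]$ has a total type $\bullet^m(s_1\times s_2)\le\bullet^n(t_1\times t_2)$, and $\bullet^ms_1\le t$ is the required type. The case of $\mathsf{snd}$ is symmetric.
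- For $\mathsf{succ}\,E'[x]$, both $t$ and the type of $E'[x]$ are shifts of $\mathsf{Nat}$. ∎

## 4. Comparison with the Systems of Severi and Nakano

### 4.1 Embedding $\lambda^\bullet_\to$ into $\lambda^\bullet_\le$

The types of $\lambda^\bullet_\to$ are the regular trees over $X,\mathsf{Nat},\times,\to,\bullet$ with infinitely many bullets on every infinite path. They include $\bullet^\infty=\bullet\bullet\cdots$. The system has axioms for variables and for the unshifted types of the constants, and the rules
$$\frac{\Gamma\vdash e:A}{\Gamma\vdash e:\bullet A}\qquad\frac{\Gamma,x:\bullet^nA\vdash e:\bullet^nB}{\Gamma\vdash\lambda x.e:\bullet^n(A\to B)}\qquad\frac{\Gamma\vdash e_1:\bullet^n(A\to B)\quad\Gamma\vdash e_2:\bullet^nA}{\Gamma\vdash e_1e_2:\bullet^nB}$$

The *tail* of such a tree is the maximal path from its root through bullets and results of arrows. A type is *tail finite* if all its subtrees have finite tails.

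Put $\|A\|=\top$ if the tail of $A$ is infinite. Otherwise define $\|A\|$ by
$$\|X\|=X,\quad\|\mathsf{Nat}\|=\mathsf{Nat},\quad\|{\bullet}A\|=\bullet\|A\|,\quad\|A\to B\|=\|A\|\to\|B\|,\quad\|A\times B\|=\|A\|\times\|B\|.$$
Explicitly, the positions of $\|A\|$ are the paths of $A$, with bullets skipped, that enter no subtree with an infinite tail. The time of a position is the number of bullets between the root of $A$ and the end of the tail that starts at the position.

Thus $\|A\|$ is a type without negative times, and its graph is computable in polynomial time. It is total iff $A$ is tail finite.

**Lemma 4.1 (Embedding).** If $\Gamma\vdash e:A$ in $\lambda^\bullet_\to$, then $\|\Gamma\|\vdash e:\|A\|$ in $\lambda^\bullet_\le$.

*Proof.* By induction on the derivation, using Lemma 2.3(1). ∎

The embedding preserves all typings by which [14] certifies a Böhm tree without $\bot$. Types with an infinite tail, such as the solution of $A=\mathsf{Nat}\to\bullet A$, are sent to $\top$.

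### 4.2 λA as the Pure Fragment

The type expressions of λA [9] are $A::=X\mid A\to A\mid\bullet A\mid\mu X.A$, and $\top$ abbreviates $\mu X.\bullet X$. An expression whose unfolding has an infinite tail is a *$\top$-variant*. The body of $\mu X.A$ must be *proper* in $X$: each free occurrence of $X$ lies under a bullet or inside a $\top$-variant.

Type equality $\simeq$ is the least equivalence that is compatible with $\bullet$ and $\to$, satisfies
$$A\to\top\simeq\top,\qquad\bullet(A\to B)\simeq\bullet A\to\bullet B,\qquad\mu X.A\simeq A[\mu X.A/X],$$
and is closed under the *uniqueness rule*: if $A\simeq C[A/X]$ and $C$ is proper in $X$, then $A\simeq\mu X.C$.

Subtyping judgements have the form $\gamma\vdash A\preceq B$, where $\gamma$ is a set of assumptions $X\preceq Y$. They are generated by the assumptions, $\simeq$, $A\preceq\top$, $A\preceq\bullet A$, transitivity, monotonicity of $\bullet$, the usual rule for arrows, and
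$$\frac{\gamma,X\preceq Y\vdash A\preceq B}{\gamma\vdash\mu X.A\preceq\mu Y.B}\qquad(X\text{ not free in }\gamma,B;\ \ Y\text{ not free in }\gamma,A).$$

The typing rules are those of Section 2.3 without constants, with $\preceq$ in place of $\le$, together with the *shift rule*: from $\bullet\Gamma\vdash e:\bullet A$ infer $\Gamma\vdash e:A$.

We define $\|A\|$ by unfolding $A$ and applying the translation above. Properness makes the result guarded. The next lemma is proved in Appendix A.

**Lemma 4.2 (Representation).**

1. $A\simeq B$ iff $\|A\|=\|B\|$.
2. Every pure type without negative times is of the form $\|A\|$.
3. If $\vdash A\preceq B$, then $\|A\|\le\|B\|$.
4. If $\|A\|\le\|B\|$, then $\vdash\bullet^HA\preceq\bullet^HB$ for all sufficiently large $H$.

**Theorem 4.3 (Equivalence).** $\Gamma\vdash e:A$ in λA iff $\|\Gamma\|\vdash e:\|A\|$ in the pure fragment. Moreover, every derivable judgement of the pure fragment has a shift of the latter form.

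*Proof.* From left to right, use induction and Lemma 4.2(3). The shift rule becomes a shift by $-1$.

Conversely, take a pure derivation. It contains finitely many types, and by guardedness their times are bounded below. Shift it by some $k\ge0$ so that no time is negative, and represent its types by expressions using Lemma 4.2(2). This already proves the last assertion. For the conclusion of the derivation choose the expressions $\bullet^k\Gamma$ and $\bullet^kA$.

Now put $H$ further bullets in front of every expression, with $H$ large enough for all uses of subsumption. By Lemma 4.2(1) and (4), every step becomes derivable in λA. Finish with $k+H$ applications of the shift rule. ∎

It therefore suffices to solve our three problems for $\lambda^\bullet_\le$ and for its pure fragment.

## 5. A Decision Procedure

All transformations of solutions in this section preserve purity. The algorithms for the pure fragment are obtained by considering only pure candidates. Input types may be given as graphs with delays in binary.

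### 5.1 Constraints

**Definition 5.1 (Constraint System).** A *system* $\mathcal C$ has a finite set $V$ of core unknowns, a finite set of integer unknowns, and finitely many constraints of four kinds:

1. *definitions* $u=X$, $u=\mathsf{Nat}$, $u=\xi\Rightarrow v$ or $u=\xi_1\times\xi_2$, at most one for each $u\in V$, where each $\xi$ is either $\top$ or $\bullet^Nw$ with $N$ an integer unknown and $w\in V$;
2. *inequalities* $u\le v$;
3. linear equations and inequalities over the integer unknowns;
4. *totality constraints* $\mathrm{total}(u)$.

A *solution* $(\theta,\nu)$ assigns regular guarded cores $\theta u$ and integers $\nu N$ so that all constraints hold.

We read a definition as giving the symbol of $u$ and an equation $u.c=\top$ or $u.c=\bullet^Nv$ for each direction $c$. For $c=r$, the exponent is the constant $0$.

**Lemma 5.2 (Constraint Generation).** Each of the three problems reduces in nondeterministic polynomial time to the solvability of a system. Only productive typability needs totality constraints.

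*Proof.* Rename bound variables apart. Introduce an unknown type $s_x$ for each variable and $t_{e'}$ for each occurrence $e'$ of a subexpression of $e$. Impose
$$\begin{array}{ll}
s_x\le t_{e'}&\text{if }e'=x,\\
s\le t_{e'}&\text{if }e'=\kappa,\text{ where }s\text{ is a fresh instance of the type scheme of }\kappa,\\
s_x\to t_{e_1}\le t_{e'}&\text{if }e'=\lambda x.e_1,\\
t_{e_1}\le t_{e_2}\to t_{e'}&\text{if }e'=e_1e_2.
\end{array}$$
By Lemma 3.1, $\Gamma\vdash e:t$ iff these conditions can be met with $t_e=t$ and with $s_x=\Gamma(x)$ for the free variables.

Guess which unknown types are $\top$, and write each of the others as $\bullet^Nu$. This determines which compound types are $\top$. An arrow $\bullet^Nu\to\bullet^Mv$ becomes $\bullet^Mw$, with a fresh definition $w=\bullet^Ku\Rightarrow v$ and the equation $K=N-M$. Products, shifts and arrows from $\top$ are treated in the same way.

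A condition $\bullet^Nu\le\bullet^Mv$ becomes $N\le M$ and $u\le v$. A condition with $\top$ on the right is dropped, and a condition $\top\le\bullet^Mv$ rejects the guess.

For type checking, the graphs of the given types become definitions, with equations fixing their delays. For typability we require $t_e\neq\top$. For productive typability we require that $t_e$ and the types of the free variables differ from $\top$ and have total cores. ∎

**Lemma 5.3 (Short Spines).** A solvable system has a solution in which the spine of every $\theta u$ has length at most $|V|$.

*Proof.* Take a solution minimising the sum of these lengths, and suppose that one of them is $\ell>|V|$. Choose $m\in\{1,\dots,\ell\}$ that is not the spine length of any $\theta v$. In every $\theta v$, replace the outermost cores of spine length $m$ by a fixed variable $X$, keeping their delays.

Inequalities are preserved because comparable cores have equal spines. Definitions are preserved because no $\theta v$ is replaced at its root. Regularity, guardedness and totality are preserved as well. The sum of the lengths decreases, a contradiction. ∎

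### 5.2 Templates

We add to $\mathcal C$ one unconstrained integer unknown $G$. A *template* consists of a finite graph of cores, whose edges are labelled by integer unknowns or by $0$ instead of delays, and a node for each $u\in V$. We discard nodes that are not reachable from these. Given a valuation $\nu$, unfolding the template gives a candidate solution.

**Lemma 5.4 (Templates).** The valuations for which a template with $K$ nodes gives a solution are the integer solutions of a computable finite set of linear inequalities. Every coefficient of these inequalities either comes from $\mathcal C$ or has absolute value at most $K$.

*Proof.* The requirements on symbols and on occurrences of $\top$ do not depend on $\nu$. If one of them fails, take $0\ge1$.

Otherwise, an inequality or equation between two unfoldings amounts to a comparison of two labels for each pair of edges reached by the same word. A definition also fixes the values of the labels leaving its node. Labels of $r$-edges must be zero, and labels of product edges must be non-negative. Guardedness says that the labels on each simple cycle sum to at least $1$, and such a cycle has at most $K$ edges. Finally, add the linear constraints of $\mathcal C$. ∎

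### 5.3 Pruning a Solution

Fix a solution $(\theta,\nu)$, and choose $\nu G\ge0$ at least as large as every delay occurring in $\theta$. In this subsection, $\sigma$ ranges over the finitely many cores occurring in $\theta$.

An unknown $v$ is an *upper bound* of $\sigma$ if $\sigma\le\theta v$, and a *lower bound* if $\theta v\le\sigma$. If $\mathcal C$ has totality constraints, we also use a marker $*$. It is an upper bound of $\sigma$ if $\sigma$ lies below some total core, and a lower bound if $\sigma$ lies above one. We give it the formal equations $*.c=\bullet^G*$ for all four directions.

Let ${\uparrow}u$ and ${\downarrow}u$ be the sets of all upper and lower bounds of $\theta u$. Put ${\uparrow}*={\downarrow}*=\{*\}$, and extend both operations to sets by union. For a set $S$ of bounds, let
$$S.c=\{v\mid w.c=\bullet^Nv\text{ is an equation with }w\in S\},$$
and let $\min_cS$ be the least value $\nu N$ in these equations.

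A *state* is a pair $q=(L,U)$ of sets of bounds. Its transitions and their weights are
$$\begin{array}{lll}
\delta_dq=({\downarrow}(U.d),\,{\uparrow}(L.d))&\text{with weight }\min_dL,\\
\delta_cq=({\downarrow}(L.c),\,{\uparrow}(U.c))&\text{with weight }\min_cU&(c=1,2),\\
\delta_rq=({\downarrow}(L.r),\,{\uparrow}(U.r))&\text{with weight }0.
\end{array}$$
A transition is *enabled* if its direction is $r$ or the second component of its target is non-empty. A core *fits* $(L,U)$ if all members of $L$ are lower bounds of it and all members of $U$ are upper bounds of it.

**Lemma 5.5.** Let $\sigma$ fit $q$, and let $c$ be a direction of $\sigma$ that is enabled at $q$. Then $\sigma.c=\bullet^n\sigma'$, where $\sigma'$ fits $\delta_cq$ and $n$ is at most the weight of the transition.

*Proof.* Let $q=(L,U)$ and $c\in\{1,2\}$. Consider an equation $w.c=\bullet^Nv$ with $w\in U$. There is at least one, since the transition is enabled.

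If $w\in V$, then $\sigma.c\le\bullet^{\nu N}\theta v$. If $w=*$, then $\sigma.c$ lies below a total type, and its delay is at most $\nu G$. In both cases $\sigma.c=\bullet^n\sigma'$, where $n\le\nu N$ and $v$ is an upper bound of $\sigma'$. In the same way, every member of $L.c$ is a lower bound of $\sigma'$. By transitivity, $\sigma'$ fits $\delta_cq$.

For $c=d$, exchange the roles of $L$ and $U$. For $c=r$, the child is a core with delay $0$, and the bounds pass to it as before. ∎

If $\sigma$ fits $q$, we define the core $T(\sigma,q)$ corecursively. It has the symbol of $\sigma$, and
$$T(\sigma,q).c=\begin{cases}\bullet^{g}\,T(\sigma',\delta_cq)&\text{if }c\text{ is enabled at }q\text{ with weight }g\text{, and }\sigma.c=\bullet^n\sigma',\\ \top&\text{if }c\text{ is not enabled at }q.\end{cases}$$
Put $q_u=({\downarrow}u,{\uparrow}u)$ and $\theta'u=T(\theta u,q_u)$.

**Lemma 5.6 (Pruning).** $(\theta',\nu)$ is a solution.

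*Proof.* *Types.* There are finitely many pairs $(\sigma,q)$, so $T(\sigma,q)$ is regular. By Lemma 5.5, each of its positions is a position of $\sigma$, with a delay at least as large as in $\sigma$. So it is guarded, and its products are well formed.

*Inequalities.* Write $(L,U)\sqsubseteq(L',U')$ if $L\subseteq L'$ and $U\supseteq U'$. Suppose $q\sqsubseteq q'$.

- For $c\ne d$ we have $\delta_cq\sqsubseteq\delta_cq'$. If $c$ is enabled at $q'$, it is enabled at $q$ with a weight that is no larger.
- For $c=d$ the same statements hold with $q$ and $q'$ exchanged.

By coinduction, $T(\sigma,q)\le T(\tau,q')$ whenever $\sigma\le\tau$, $q\sqsubseteq q'$ and both sides are defined. Since $\theta u\le\theta v$ implies $q_u\sqsubseteq q_v$, it implies $\theta'u\le\theta'v$.

*Definitions.* The symbol of $\theta u$ is unchanged. If $u.c=\top$, then $c$ is not enabled at $q_u$, by Lemma 5.5.

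Suppose $u.c=\bullet^Nv$. Since $u$ belongs to both components of $q_u$, the transition is enabled, its weight is at most $\nu N$, and the components of $\delta_cq_u$ contain ${\downarrow}v$ and ${\uparrow}v$ respectively. By Lemma 5.5, the weight is at least $\nu N$ and $\theta v$ fits $\delta_cq_u$. The latter gives the reverse inclusions. Hence $\delta_cq_u=q_v$ and $(\theta'u).c=\bullet^{\nu N}\theta'v$.

*Totality.* If $\mathrm{total}(u)$ is a constraint, then $*$ belongs to both components of $q_u$. Transitions preserve this property, so they are all enabled.

The linear constraints hold because $\nu$ is unchanged. ∎

### 5.4 Type Checking and Typability

We use the following fact [13, §17.1]. If a set of linear inequalities with integer coefficients in $n$ unknowns has an integer solution, then it has one whose bit size is polynomial in $n$ and in the bit size of the largest coefficient, constant terms included. The bound does not depend on the number of inequalities.

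**Theorem 5.7 (Upper Bound).** Type checking and typability in $\lambda^\bullet_\le$ and in λA are in PSPACE.

*Proof.* By Theorem 4.3, Lemma 5.2 and Savitch's theorem, it suffices to decide systems without totality constraints in nondeterministic polynomial space.

Suppose such a system is solvable. Take a solution as in Lemma 5.3 and prune it. We claim that $T(\sigma,q)$ depends on $\sigma$ only through its spine. The spine determines the symbol of $\sigma$ and the spine of $\sigma.r$. For any other enabled direction $c$, the second component of $\delta_cq$ contains some $v\in V$, since the marker is not in use. By Lemma 5.5, the core of $\sigma.c$ has the spine of $\theta v$. This proves the claim.

So $\theta'$ is the unfolding of a template whose nodes are pairs of a state and a spine. There are at most $K=4^{|V|}(|V|+1)^2$ nodes. Label $r$-edges by $0$, and every other edge by an unknown that attains the minimum defining its weight. The template is determined by the following data of polynomial size, which we call a *seed*:

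- the sets ${\downarrow}u$ and ${\uparrow}u$;
- the spines of the cores $\theta u$;
- a linear order on the integer unknowns that is compatible with $\nu$.

From any seed, the edges leaving a node can be computed in polynomial time, taking for $v$ above the first available unknown. By Lemma 5.4 and the fact just quoted, our template also gives a solution for some valuation of polynomial bit size.

The algorithm guesses a seed and a valuation of that size, and checks that they give a solution. The linear constraints are checked directly. Every other failure is witnessed either by a path to an offending node or pair of nodes, or by a reachable cycle of length at most $K$ with non-positive sum. Such a witness can be guessed one edge at a time in polynomial space. By Savitch's theorem, its absence can be checked in polynomial space. ∎

### 5.5 Productive Typability

When $*$ is the only upper bound in a state, the state does not determine a spine. One more simplification removes this freedom. We use the fact that the set of configurations from which a pushdown system can reach a given regular set is effectively regular [3].

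**Theorem 5.8 (Productive Typability).** Solvability of constraint systems is decidable. Hence productive typability in $\lambda^\bullet_\le$ and in λA is decidable, and a typing can be computed when one exists.

*Proof.* Let $(\theta',\nu)$ be a pruned solution. Let $D_u$ be the set of words along which all transitions from $q_u$ are enabled. By construction, if $p$ is a position of $\theta'u$ and $c$ is a direction of its symbol, then
$$pc\text{ is a position of }\theta'u\iff pc\in D_u.\tag{5.1}$$

A *configuration* is a pair $(u,p)$ with $p\in D_u$. We join configurations by the following undirected edges:

- $(u,p)$ to $(v,p)$, for each inequality $u\le v$;
- $(u,cp)$ to $(v,p)$, for each equation $u.c=\bullet^Nv$ of a definition.

If one end of an edge is a position of the corresponding core in $\theta'$, then so is the other, and both have the same symbol. For the second kind of edge this holds because $\theta'$ satisfies the definition. For the first kind it follows by induction on the prefixes of $p$: comparable types have the same symbol at each common position, and (5.1) gives the next step.

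Call a configuration *forced with symbol $f$* if it is connected to some $(w,\varepsilon)$, where $w$ has a definition with symbol $f$. By the previous paragraph, it is then a position with symbol $f$. Obtain $\theta''u$ from $\theta'u$ by replacing the core at each minimal unforced position by a fixed variable $X$, keeping its delay.

Adjacent configurations are both forced or both unforced. So the two sides of an inequality are cut at the same common positions, and the inequality still holds. Definitions still hold for the same reason, since their roots are forced. Guardedness and totality are preserved.

The trees $\theta''u$ can be described without reference to $\theta$. The symbol at $p$ is the one with which $(u,p)$ is forced, or $X$ if there is none. The children are given by (5.1), and their delays are the weights of the transitions. Apart from the values of $\nu$, this description depends only on the sets ${\downarrow}u,{\uparrow}u$ and on the order of the integer unknowns.

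We show that these data effectively determine a finite template. Annotate each letter of a word with the partial map on states that the enabled transitions induce along the suffix starting at that letter. The annotation of the first letter determines membership in $D_u$. It also determines the annotation of any letter added in front. The edges above thus become the moves of a pushdown system with control states $V$.

By the quoted fact, after erasing annotations, the language
$$\{p\mid(u,p)\text{ is forced with symbol }f\}$$
is effectively regular for all $u$ and $f$. The product of deterministic automata for these languages with the automaton of states gives the template. In particular $\theta''$ is regular, so $(\theta'',\nu)$ is a solution.

The algorithm runs through the finitely many choices of the sets and the order. It builds each template, discarding choices that force two symbols on one configuration, and solves the integer program of Lemma 5.4. Every success is a solution, and we have shown that a solvable system gives at least one success. ∎

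## 6. A Lower Bound for Type Checking

Several types can all lie below several others with no guarded type in between. We show that this can encode a space-bounded computation.

A *machine* has $n$ bits with given initial values, and actions $1,\dots,m$. Each action specifies, for each bit, a partial function from $\{0,1\}$ to $\{0,1\}$. A sequence of actions is *legal for bit $i$* if the corresponding functions can be applied in turn to the initial value of that bit. A *run* is a sequence that is legal for every bit.

Deciding whether a machine has an infinite run is PSPACE-hard, by the standard encoding used for planning [4]. Take a deterministic Turing machine with a polynomial space bound, modified so that it runs forever exactly when it would accept. Use one bit for each state, each head position, and each pair of a cell and a letter. Use one action for each transition and head position, testing and updating the bits involved. By adding idle bits we may assume that $n$ is even and $n\ge4$.

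**Theorem 6.1 (Lower Bound).** Type checking in λA and in $\lambda^\bullet_\le$ is PSPACE-hard, even for types written as μ-expressions with a single free type variable.

*Proof.* Given a machine, consider the tree $S_0$, so far without delays, defined by
$$S_0=\underbrace{S_1\Rightarrow\dots\Rightarrow S_1}_{m}\Rightarrow X,\qquad S_j=S_{j+1}\Rightarrow X\quad(1\le j<n),\qquad S_n=S_0 .$$
Its positions ending in $d$ are the words
$$p=(r^{a_1-1}d^{\,n})\cdots(r^{a_{k-1}-1}d^{\,n})\;r^{a_k-1}d^{\,j}\qquad(1\le j\le n),$$
where $a_1,\dots,a_k$ are actions. We say that $p$ is *step $j$ of round $k$*. Its parity is that of $j$. Put
$$w_i(p)=\begin{cases}0&\text{if }j=i\text{ and }a_1\dots a_k\text{ is legal for bit }i,\\1&\text{otherwise,}\end{cases}\qquad w(p)=\min_iw_i(p).$$
Thus $w(p)=0$ iff $a_1\dots a_k$ is legal for bit $j$.

Let $\sigma_i$ be $S_0$ with delay $w_i(p)$ at the odd positions ending in $d$, and $0$ elsewhere. Let $\tau_i$ be $S_0$ with delay $w_i(p)$ at the even positions ending in $d$, and $0$ elsewhere. These cores are guarded, since every round has steps $j\neq i$ of both parities.

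At the end of a round, the remaining subtree depends only on whether bit $i$ is $0$, $1$ or undefined. So each core is defined by three recursive equations of size $O(mn)$. Eliminating the three unknowns gives a proper μ-expression of polynomial size.

*Claim 1. There is a regular guarded core $\upsilon$ with $\sigma_i\le\upsilon\le\tau_i$ for all $i$ iff the machine has no infinite run.*

Any such $\upsilon$ has the positions and symbols of $S_0$. This follows by induction on positions, since each child in $\upsilon$ lies below the corresponding child of $\sigma_1$ or of $\tau_1$, which is not $\top$. For a core of this shape, subtyping compares delays in one direction at even positions and in the other at odd positions. In both cases the inequalities say exactly that the delay of $\upsilon$ at each $p$ ending in $d$ lies between $0$ and $w(p)$.

An infinite run gives an infinite path on which $w$ vanishes, so no such $\upsilon$ is guarded. If there is no infinite run, König's lemma bounds the length of runs. Every sufficiently late round then has a step with $w=1$. So the core with delays $w$ is guarded. It is regular, being determined by finitely many regular trees. This proves Claim 1.

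Now let
$$\Gamma=y_1:\sigma_1,\dots,y_n:\sigma_n,\ z:\tau_1\to\dots\to\tau_n\to X,\qquad e=(\lambda f.\,z\,(f\,y_1)\dots(f\,y_n))\,(\lambda x.x).$$

*Claim 2. $\Gamma\vdash e:X$ iff a core $\upsilon$ as in Claim 1 exists.*

Given $\upsilon$, assign to $f$ the type $\upsilon\to\upsilon$. The resulting derivation is pure.

Conversely, inversion gives a type $\varphi$ for both $f$ and $\lambda x.x$, so $s\to s'\le\varphi$ for some $s\le s'$. By inversion and Lemma 2.3, each $f\,y_i$ has a type $t_i\le\bullet^{k_i}\tau_i$, and $\varphi\le s_i\to t_i$ for some $s_i\ge\sigma_i$. Lemma 2.3 then gives $l_i$ with
$$\sigma_i\le s_i\le\bullet^{l_i}s\le\bullet^{l_i}s'\le t_i\le\bullet^{k_i}\tau_i .$$
So $s\neq\top$, and its core is the required $\upsilon$. This proves Claim 2.

The theorem follows from the two claims, Theorem 4.3 and the closure of PSPACE under complement. ∎

A run of length $K$ forces a path of at least $K$ zero delays in $\upsilon$, and no core can repeat along such a path. Taking a binary counter as the machine shows that derivations sometimes need types with exponentially many distinct subtrees.

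## 7. Typability without Subtyping

**Theorem 7.1 (Polynomial Typability).** Given a closed expression $e$, one can decide in polynomial time whether it has, in $\lambda^\bullet_\to$,

1. some type;
2. a type other than $\bullet^\infty$;
3. a type without the subtree $\bullet^\infty$;
4. a tail finite type.

In each case a witness can be computed in polynomial time, as a graph with numbers of bullets in binary.

*Proof.* The rule introducing $\bullet$ is needed only directly below the axioms, where it may be iterated [14, Lemma 6.1]. With this restriction, the shape of a derivation is determined by $e$. Naming its types gives a linear number of equations of the forms
$$Z=\bullet^NZ',\qquad Z=Z',\qquad Z=\mathsf{Nat},\qquad Z=Z_1\to Z_2,\qquad Z=Z_1\times Z_2,$$
where every $N$ is an unknown natural number. The types of $e$ are the values of a distinguished unknown $Z_0$ in the solutions. We call the last three forms *constructor equations*.

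*Closure.* Let $\sim$ be the equivalence generated by the pairs $(Z,Z')$ in the first two forms. In a solution, equivalent unknowns agree up to leading bullets. So if equivalent unknowns have constructor equations, we reject when the constructors differ, and otherwise add equations between corresponding arguments. Repeating this takes polynomial time and preserves the solutions.

A class is *rigid* if one of its members has a constructor equation. Choose one such equation for each rigid class. Draw an edge from the class to that of each argument $Z_i$, and label it $Z_i$. All classes on a cycle are rigid. For problem 4, reject if a cycle made of results of arrows is reachable from the class of $Z_0$.

A class is *required* if it is rigid, or if it contains $Z_0$ (for problem 2), or if it is reachable from the class of $Z_0$ (for problems 3 and 4). In a solution with the desired property, no member of a required class has value $\bullet^\infty$.

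*Linear system.* For each $Z$ in a required class, let $h_Z$ stand for its number of leading bullets. Require all $h_Z$ and $N$ to be non-negative. For such $Z$, impose
$$h_Z=N+h_{Z'},\qquad h_Z=h_{Z'},\qquad h_Z=0$$
for equations of the first form, equations of the second form, and constructor equations, respectively. Give an edge labelled $Z_i$ the weight $h_{Z_i}$. By guardedness, a solution with the desired property gives a solution of this linear system with no cycle of weight zero.

Conversely, take a solution in natural numbers with no such cycle. Send the members of classes that are not required to $\bullet^\infty$. Send every other $Z$ to $\bullet^{h_Z}B$, where $B$ is defined by the chosen constructor equation if the class is rigid, and is $X$ otherwise. These trees are regular and guarded. They satisfy all equations, the remaining constructor equations holding by closure. The value of $Z_0$ has the desired property, by the choice of required classes and the test made for problem 4.

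*Solving the system.* The linear system is homogeneous, so its rational solutions are closed under sums and positive multiples. For each edge between rigid classes, use linear programming to look for a rational solution giving that edge weight at least $1$. Add the solutions found and clear denominators.

The result is a solution in natural numbers, of polynomial bit size. It gives positive weight to every such edge that has positive weight in any solution. Accept iff its edges of weight zero contain no cycle. ∎

## 8. Related Work

The modality is due to Nakano [8]. In [9] he introduces λA, proves subject reduction and convergence theorems for it, and decides inhabitation. Section 3 follows his arguments and those of Severi [14]. Rowe [12] gives a sound but incomplete inference algorithm for a system with Nakano's modality. Pottier [11] uses a coinductively presented variant of Nakano's system at the level of kinds. To our knowledge, Severi's algorithm was the only complete inference procedure in this family.

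Automata for solving subtyping constraints go back to Kozen, Palsberg and Schwartzbach [7]. Our states, which pair a set of lower bounds with a set of upper bounds, follow Palsberg, Wand and O'Keefe [10]. What we add is the treatment of delays and guardedness through weights and integer programming, and the treatment of totality. The stack annotation in Theorem 5.8 is the technique of Esparza, Kučera and Schwoon [6]. The scaling of rational solutions in Theorem 7.1 was used for elementary affine logic by Baillot and Terui [2].

Cerda and Dal Lago [5] also attach delays to arguments, as non-negative grades in the tropical semiring. Their intersection type system characterises hereditary head normalisation, so the corresponding typability problem is undecidable. Our delays may be negative, which is what allows Theorem 4.3 to capture λA exactly.

## 9. Conclusions and Future Work

A silent delay modality is compatible with subtyping, βη-reduction and decidability. Type checking then becomes PSPACE-complete, and the reduction shows that the guardedness of a single intermediate type is enough to cause this. Without subtyping, typability is polynomial.

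We have not determined the exact complexity of the two typability problems for λA. Nor do our procedures cover the earlier system of [8] in which $\bullet(A\to B)$ is not identified with $\bullet A\to\bullet B$, since relative delays depend on that equation.

## Appendix A. Proof of Lemma 4.2

All types in this appendix are pure. A pure type is determined by the positions, variables and times of its leaves.

### A.1 Soundness of Equality and Subtyping

Let $\rho$ assign types to type variables. Define $t\rho$ in two steps. First replace by $\top$ each subtree whose spine ends in a variable that $\rho$ sends to $\top$. Then replace each remaining leaf $X$ of time $n$ by $\rho X$, with the times of its leaves increased by $n$. This operation commutes with $\bullet$ and $\to$, and
$$\|A[B/X]\|\rho=\|A\|\,\rho[X\mapsto\|B\|\rho].$$

Let $C$ be proper in $X$, and put $F(t)=\|C\|\,\rho[X\mapsto t]$. By unfolding, $\|\mu X.C\|\rho$ is a fixed point of $F$. We claim that it is the only one, and that it is the limit of $F^n(\top)$, depth by depth.

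- Suppose $F(\top)=\top$. Either $F$ is constantly $\top$, or the spine of $\|C\|$ ends in $X$. In the second case that leaf has positive time by properness, so $F$ strictly increases the delay of every $t\neq\top$. In both cases $\top$ is the only fixed point.
- Suppose $F(\top)\ne\top$. Then the spine of $\|C\|$ ends in another variable, and all values of $F$ have the same symbol and time at the root. Moreover $X$ does not occur at the root. So if $s,t\ne\top$ agree in positions, symbols and times down to depth $k$, then $F(s)$ and $F(t)$ agree down to depth $k+1$. The claim follows.

By induction on derivations, $A\simeq B$ implies $\|A\|=\|B\|$. The claim handles the uniqueness rule.

Likewise, $\gamma\vdash A\preceq B$ implies $\|A\|\rho\le\|B\|\rho$ for every $\rho$ that satisfies $\gamma$. Only the μ-rule needs an argument. Let $F$ and $F'$ be the maps associated with its two bodies. By the induction hypothesis and the side conditions, $s\le t$ implies $F(s)\le F'(t)$. Hence $F^n(\top)\le F'^{\,n}(\top)$ for all $n$. A failure of $\le$ is visible at finite depth, so the inequality passes to the limits.

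This proves item 3 and one direction of item 1.

### A.2 Representation of Types and Completeness of Equality

We need two facts about $\simeq$.

*Every $\top$-variant is equal to $\top$.* If the tail of $C$ ends in a free $X$, then $C[\top/X]\simeq\top$. To see this, unfold the finitely many binders along the tail and use $\bullet\top\simeq\top$ and $A\to\top\simeq\top$. The uniqueness rule gives $\mu X.C\simeq\top$. For an arbitrary $\top$-variant, unfold in the same way down to the binder of its final variable.

*Guarded equations have unique solutions.* Consider finitely many equations of the forms
$$Z=\top,\qquad Z=\bullet^nX,\qquad Z=\bullet^iZ'\to\bullet^jZ'',$$
one for each unknown, such that every cycle of dependencies has a positive exponent. They have a solution, which is unique up to $\simeq$. The proof is the usual elimination of one unknown at a time [1]. The cycle condition gives properness, unfolding gives existence, and the uniqueness rule gives uniqueness. The elimination may be carried out under binders: $\simeq$ is stable under substitution, by induction on derivations, and is therefore compatible with μ, by the same two rules.

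*Proof of item 2.* For each core $\sigma$ of the given type, let $\hat\sigma$ be its shift with least time $0$. A type with core $\sigma$ and no negative times is $\bullet^i\hat\sigma$ for some $i\ge0$. Each $\hat\sigma$ is a variable or an arrow $s\to t$ between types without negative times. So the types $\hat\sigma$, together with $\top$, satisfy equations of the above forms. The cycle condition holds by guardedness. The expression solving the equation for $\hat\sigma$ unfolds to a tree with the same leaves and times, so its translation is $\hat\sigma$.

*Proof of the remaining direction of item 1.* Let $\|A\|=\|B\|$. By the first fact we may assume that this type is not $\top$. Let $\mathcal S$ be the finite set generated from $A$ and $B$ by unfolding outermost binders and taking the immediate subexpressions of bullets and arrows. Each member of $\mathcal S$ is equal, up to $\simeq$, to $\top$, to some $\bullet^nX$, or to $\bullet^nA_1\to\bullet^nA_2$ with $A_1,A_2\in\mathcal S$.

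Consider the pairs $q=(A',B')$ in $\mathcal S^2$ whose translations have the same core. For each, take the unique $a,b\ge0$ with $\min(a,b)=0$ and $\|{\bullet^a}A'\|=\|{\bullet^b}B'\|$. Put $A_q=\bullet^aA'$ and $B_q=\bullet^bB'$. Whenever $\|{\bullet^i}A'\|=\|{\bullet^j}B'\|$, these two expressions are $\bullet^mA_q$ and $\bullet^mB_q$ with $m=\min(i,j)$.

Apply this observation to the arguments and results of $A_q$ and $B_q$. It shows that the families $(A_q)$ and $(B_q)$, together with $\top$, solve the same equations. The cycle condition holds because each $\|A_q\|$ is guarded. Hence $A_q\simeq B_q$ for all $q$, and in particular $A\simeq B$.

### A.3 Completeness of Subtyping up to a Shift

We prove item 4. The case $\|B\|=\top$ is clear, so assume $\|B\|\ne\top$. Let $Q$ be the finite set of pairs $(\sigma,\tau)$ of cores occurring in $\|A\|$ or $\|B\|$ with $\sigma\le\tau$.

Choose $H\ge0$ so that shifting any of these cores by $H$ leaves no negative time. By guardedness, choose an even $k>0$ such that, in each of these cores, all positions with $k$ letters $d$ have positive time.

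For $q=(\sigma,\tau)\in Q$, a *cut* is a common position of $\sigma$ and $\tau$ that ends with its $k$-th letter $d$. Since spines are finite, there are finitely many common positions with fewer than $k$ letters $d$, and finitely many cuts. Since $k$ is even, the two cores at a cut form a pair $q'\in Q$.

Take fresh variables $Z_q,Z'_q$ for $q\in Q$. We write out $\bullet^H\sigma$ as an expression $C_q$ as follows, where $n$ denotes time in $\sigma$.

- At a common position with fewer than $k$ letters $d$, put an arrow, or put $\bullet^{H+n}X$ if the position is a leaf $X$.
- At a cut with pair $q'$, put $\bullet^nZ_{q'}$.
- At a child that is not a common position, put $\top$ or, by item 2, an expression with the leaves and times that this subtree has in $\bullet^H\sigma$.

Define $C'_q$ from $\tau$ in the same way, using the variables $Z'_{q'}$.

*Claim. If $\gamma\vdash A_{q'}\preceq B_{q'}$ for all $q'\in Q$, then $\gamma\vdash C_q[\vec A/\vec Z]\preceq C'_q[\vec B/\vec Z']$.*

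Let $p$ be one of the common positions used above, with times $n$ in $\sigma$ and $n'$ in $\tau$. Let $C^p$ and $C'^p$ be the subexpressions at $p$ after substitution. We show, from the leaves and cuts upwards, that for all $i,j\ge0$ with $i+n=j+n'$,
$$\gamma\vdash\bullet^iC^p\preceq\bullet^jC'^p\ \text{ if }p\text{ is even},\qquad\gamma\vdash\bullet^jC'^p\preceq\bullet^iC^p\ \text{ if }p\text{ is odd}.$$

At a leaf the two expressions coincide. At a cut, use the hypothesis and monotonicity of $\bullet$.

At an even arrow, distribute the bullets and apply the arrow rule. The induction hypothesis compares the results. If $pd$ is not a common position, then $\sigma\le\tau$ forces $C^{pd}=\top$, which compares the arguments. Otherwise the delays $g$ in $\sigma$ and $g'$ in $\tau$ at $pd$ satisfy $g'\le g$. The induction hypothesis then gives
$$\bullet^jC'^{pd}\preceq\bullet^{j+g-g'}C'^{pd}\preceq\bullet^iC^{pd}.$$
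Odd arrows are symmetric. The claim is the case $p=\varepsilon$ and $i=j=0$.

For $P\subseteq Q$, define by induction on $|Q\setminus P|$
$$A^P_q=\begin{cases}Z_q&\text{if }q\in P,\\ \mu Z_q.\,C_q\big[A^{P\cup\{q\}}_{q'}/Z_{q'}\big]_{q'\in Q}&\text{otherwise.}\end{cases}$$
Define $B^P_q$ likewise from $C'_q$ and $Z'_q$. These expressions are proper because cuts have positive time. The same induction, using the claim and the μ-rule, gives
$$\{Z_{q'}\preceq Z'_{q'}\mid q'\in P\}\vdash A^P_q\preceq B^P_q .$$
By unfolding, $\|A^\emptyset_q\|=\bullet^H\sigma$ and $\|B^\emptyset_q\|=\bullet^H\tau$.

Finally, write $\|A\|=\bullet^m\sigma$ and $\|B\|=\bullet^{m'}\tau$, so that $0\le m\le m'$ and $q=(\sigma,\tau)\in Q$. By item 1,
$$\bullet^HA\simeq\bullet^mA^\emptyset_q\preceq\bullet^{m'}B^\emptyset_q\simeq\bullet^HB .\qquad∎$$
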